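# Elo without projection: white noise, a ratchet, and entrywise accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the Elo rating system as it is used in practice, without capping or projection, for many players on an arbitrary comparison graph. We show that, for step sizes $\eta$ below an explicit graph-dependent scale ($1/\log n$ on expanders and paths), the equilibrium fluctuations are approximately white noise of variance $\eta/2$, regardless of the graph and the skills. The graph enters through the bias, which we identify with a voltage in an electrical network. This settles the maximum-rating problem of Olesker-Taylor and Zanetti. Their suggested bound holds on expanders. It fails on the path, where bounded skills can produce ratings of order $\eta n$. We also prove entrywise convergence rates, Cramér–Rao efficiency of time-averaged Elo, and entrywise tracking of changing skills. On expanders the tracking rate is minimax optimal up to logarithms. The main tool is a deterministic bound on the total squared influence of all past games.

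## 1. Introduction

### The model

There are $n\ge2$ players. Orient each pair $e=\{i,j\}$ arbitrarily, and put $b_e=\mathbf e_i-\mathbf e_j$ and $\nabla_e x=x(i)-x(j)$. Game $t$ consists of a pair $e_t$ and an outcome $S_t\in\{0,1\}$, equal to $1$ if the first player wins. Write $b_t,\nabla_t$ for $b_{e_t},\nabla_{e_t}$. With $\sigma(z)=1/(1+e^{-z})$ and $0<\eta\le1/4$, the Elo ratings evolve by
$$X_t=X_{t-1}+\eta\big(S_t-\sigma(\nabla_tX_{t-1})\big)b_t. \tag{1}$$

In the *Bradley–Terry model* the games are i.i.d. Pair $e$ plays with probability $q_e$, and its first player wins with probability $p_e=\sigma(\nabla_e\rho)$. The skills $\rho$ and the ratings sum to zero. The comparison graph $E=\{e:q_e>0\}$ is assumed connected, and $\lambda$ denotes the spectral gap of $\sum_eq_eb_eb_e^\top$. Note that $\lambda\le2/(n-1)$. We write $|\cdot|$ for the Euclidean norm.

### Previous results

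Aldous [1] proved convergence to a unique stationary law. For uniform pairing, Cortez and Tossounian [5] proved exponential convergence for fixed $n$, an exponential moment, and the equilibrium bound $n^{-1}\mathbb E\|X-\rho\|_1=O(\sqrt\eta)$. They list the computation of the bias as an open direction.

For fixed dimension and $\eta\to0$, Gaussian limits and bias expansions for stochastic gradient descent are classical [12, 6]. A linearised analysis of round-robin Elo appears in [15].

The best finite-sample bounds for general graphs are due to Olesker-Taylor and Zanetti [11]. They modify Elo by projecting onto a box after each game. For this modified chain, up to constants depending on the box, they bound the average equilibrium variance by $\eta/(n\lambda)$. For a tuned time average $A$ over $t$ games they prove
$$n^{-1}|A-\rho|^2\lesssim\frac{\log^2n}{n\lambda^2t}. \tag{2}$$
They pose three problems.

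1. Control the maximum rating, so that the projection can be removed. Their heuristic suggests that if $\eta\ll1/\log n$, then in equilibrium the largest rating exceeds the largest skill by at most $1$, with probability $1-n^{-10}$.
2. Describe the stationary law and obtain $\ell_\infty$ rates.
3. Prove that Elo tracks changing skills.

Zanetti [16] obtains a tracking result using positive curvature, which the unprojected chain lacks because $\sigma'$ vanishes at infinity.

For offline estimators, entrywise bounds are known for both static skills [4, 14] and changing skills [2, 10]. Effective resistance governs the optimal static error [9, 4].

### Contribution

We answer all three questions for the unmodified recursion (1). Theorem 4 treats the first, Theorems 3–5 the second, and Theorem 6 the third. All rest on Theorem 1, a concentration inequality that involves no spectral gap and no model for the outcomes.

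## 2. Results

**Theorem 1 (concentration).** For every $K$ there are $c,C>0$ with the following property. Let $X_0$ be deterministic, and let the games be independent with arbitrary laws. Suppose that $\eta\log(2nT)\le c$, and that $|\nabla_e\mathbb EX_{t-1}|\le K$ whenever $t\le T$ and $\mathbb P(e_t=e)>0$. Then for all $t\le T$, unit vectors $f$ and $u\in[0,1]$,
$$\operatorname{Var}(f\cdot X_t)\le C\eta,\qquad \mathbb P\big(|f\cdot(X_t-\mathbb EX_t)|\ge u\big)\le Ce^{-cu^2/\eta}.$$

### Notation and graph parameters

The remaining results concern the Bradley–Terry model. Fix $M\ge1$. The constants $c,C$ and those in $O(\cdot)$ depend only on $M$ and may change from line to line. Put
$$\alpha=\sigma'(2M+2),\qquad \ell=\log\frac n{\eta\lambda},\qquad d_i=\sum_{e\ni i}q_e,\qquad \|\nabla x\|_\infty=\max_{e\in E}|\nabla_ex|.$$
Each of $n,1/\eta,1/\lambda$ is at most $e^\ell$. In the regime $\eta,\lambda\ge n^{-O(1)}$ of [11], we have $\ell\asymp\log n$. "Whp" means with probability at least $1-n^{-10}$. Let
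$$t_0=\lceil C_0\ell/(\eta\lambda)\rceil,$$
where $C_0=C_0(M)$ is sufficiently large. The Fisher information of one game is
$$L=\sum_eq_ea_e^*b_eb_e^\top,\qquad a_e^*=\sigma'(\nabla_e\rho)=p_e(1-p_e).$$

Call a zero-sum vector $h$ a *voltage* if
$$\sum_eq_ea_e(\nabla_eh-\theta_e)b_e=0\quad\text{for some }a_e\in[\alpha,1],\ \theta_e\in[-1,1]. \tag{3}$$
This is Kirchhoff's law with a battery of at most one volt on each edge. Taking suprema over all voltages, define
$$\Gamma=\sup_h\|\nabla h\|_\infty,\qquad \Lambda=\sup_h\,(\max h-\min h).$$
These depend only on $q$ and $M$. Let $\gamma\ge\lambda/\max_id_i$ be the spectral gap of the normalised Laplacian.

**Proposition 2.** We have $\max(\Gamma,\operatorname{diam}E)\le\Lambda\le C\gamma^{-1/2}\log(4/\lambda)$. On a tree, $\Gamma=1$ and $\Lambda=\operatorname{diam}E$.

By *expanders* we mean families with $\lambda\asymp\max_id_i\asymp1/n$. For these, $\Lambda\lesssim\log n$. In statements about expanders, constants may depend on the family.

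### The stationary law

Set
$$\delta=\sqrt{\eta\ell}+\eta\Gamma,\qquad \beta=L^+\sum_eq_ea_e^*\big(p_e-\tfrac12\big)b_e.$$

**Theorem 3 (equilibrium).** Suppose $\|\nabla\rho\|_\infty\le2M$ and $\delta\le c$. Let $X$ have the stationary law, and let $\mu=\mathbb EX-\rho$.

(a) For every unit vector $f$ and $u\in[0,1]$,
$$\mathbb P\big(|f\cdot(X-\mathbb EX)|\ge u\big)\le Ce^{-cu^2/\eta}.$$
Moreover, $\|\nabla\mu\|_\infty\le C\eta\Gamma$ and $\|\mu\|_\infty\le C\eta\Lambda$.

(b) For every zero-sum unit vector $f$,
$$\operatorname{Var}(f\cdot X)=\tfrac\eta2\,(1+O(\delta)),$$
and $f\cdot(X-\mathbb EX)/\sqrt{\eta/2}$ is within Wasserstein-1 distance $C\delta$ of $N(0,1)$.

(c) If $n\to\infty$ and $\delta\to0$, then $\|X-\mathbb EX\|_\infty/\sqrt{\eta\log n}\to1$ in probability.

(d) The bias satisfies $\|\mu-\eta\beta\|_\infty\le C\eta\Lambda\delta\,(1+\|\nabla\beta\|_\infty)$.

Only the skill gaps between opponents need to be bounded here. On the path, the variance bound of [11] is of order $\eta n^2$, whereas (b) gives $\eta/2$.

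### The maximum rating

Let $\tau=2\sigma(1)-\sigma(2)-\frac12\approx0.081$.

**Theorem 4.** Suppose $\|\rho\|_\infty\le M$ and $X_0=0$.

(a) Suppose $\eta(\ell+\Lambda)\le c$. With probability at least $1-e^{-c/\eta}$, we have $\|X_t\|_\infty\le2M+1$ for all $t\le e^{c/\eta}$. For each $t\ge t_0$, and also in equilibrium, whp
$$\|X_t-\rho\|_\infty\le C\big(\sqrt{\eta\ell}+\eta\Lambda\big).$$

(b) Take $M=2$. For every $q$ there are skills such that, whenever $\delta\le c$,
$$\|\mu\|_\infty\ge\eta\big(\tfrac\tau6\operatorname{diam}E-C\delta\Lambda\big).$$
For these skills on the path with uniform $q$, if $1/n\ll\eta\ll1/\log n$, then
$$\frac{\max_iX_t(i)}{\eta n}\longrightarrow\frac\tau6\quad\text{in probability},$$
both in equilibrium and at any times $t\ge n^5$.

(c) For every $q$, if $n$ is large and $\mathbb P(\max_{t\le n^2}\|X_t\|_\infty\le K)\ge1/2$, then $\eta\log n\le C(K,M)$.

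Thus the bound suggested in [11] holds on every expander once $\eta\le c/\log n$. By (c), this order of $\eta$ is also necessary for the ratings to stay bounded. By (b), the suggested bound is false in general: with $\eta=1/\log^2n$, skills in $[-2,2]$ produce ratings of order $n/\log^2n$. For small $\delta$, the bias bound $\eta\Lambda$ has the right order on all trees and all bounded-degree expanders.

To compare with (2), suppose $t,1/\lambda\le n^{O(1)}$ and $\max_id_i\lesssim1/n$. Suppose also that the right side of (2) is at most a small constant. Take $\eta$ to be a large multiple of $\log n/(\lambda t)$. Proposition 2 and Theorem 4(a) then give
$$\|X_t-\rho\|_\infty^2\lesssim\frac{\log^2n}{\lambda t}\quad\text{whp}.$$
This bounds the worst player instead of the average player, needs neither projection nor averaging, and removes the factor $1/(n\lambda)$. For comparison, Yang and Ma [14] prove the squared entrywise bound $\log^3n/\lambda_{\mathcal D}$ for the offline maximum likelihood estimator. Their count-weighted gap $\lambda_{\mathcal D}$ corresponds to $\lambda t$, and they need only $\lambda_{\mathcal D}\gtrsim\log n$.

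### Efficiency and tracking

Let $\xi_s=S_s-p_{e_s}$. For $i\ne j$ put $v_{ij}=L^+(\mathbf e_i-\mathbf e_j)$, and let $R_{ij}=v_{ij}^\top Lv_{ij}$ be the effective resistance. Define
$$A=\frac1t\sum_{s=t_0}^{t_0+t-1}X_s,\qquad N_{ij}=\frac1t\sum_{s=t_0+1}^{t_0+t}\xi_s\nabla_sv_{ij}.$$
The variable $N_{ij}$ is an average of centred i.i.d. variables. Its variance is $R_{ij}/t$, the Cramér–Rao bound for estimating $\rho(i)-\rho(j)$ from $t$ games.

**Theorem 5 (efficiency).** Under the assumptions of Theorem 4(a), let $t_0\le t\le e^{10\ell}$. Whp, for all $i\ne j$,
$$\big|(A-\rho)(i)-(A-\rho)(j)-N_{ij}\big|\le C\sqrt{\frac{R_{ij}\ell}t}\Big(\delta+\frac1{\sqrt{\eta\lambda t}}\Big)+C\Lambda\delta^2.$$

On an expander, $R_{ij}\asymp n$. Take $t=mn$ with $m\gg\log^6n$, and $\eta=m^{-5/6}$. Then $t_0=o(t)$ and the right side is $o(\sqrt{R_{ij}/t})$. So polylogarithmically many games per player make averaged Elo efficient, with the sharp constant, for all pairs at once.

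**Theorem 6 (tracking).** Let the games be independent, with game $r+1$ drawn from the Bradley–Terry model $(q_r,\rho_r)$. Suppose that $\|\rho_r\|_\infty\le M$, and that every $q_r$ has gap at least $\lambda$ and degrees at most $d$. Put
$$\omega=\sup_{|r-s|\le t_0}\|\rho_r-\rho_s\|_\infty,\qquad \varepsilon=\sqrt{\eta\ell}+(\eta+\omega)\,\ell\sqrt{d/\lambda}.$$
If $X_0=0$ and $\varepsilon\le c$, then for each $t_0\le t\le e^{c/\eta}$, whp $\|X_t-\rho_t\|_\infty\le C\varepsilon$.

For example, fix an expander and suppose $\|\rho_r-\rho_s\|_\infty\le\nu(|r-s|/n)^H$ with $0<H\le1$. The choice $\eta=\nu^{2/(2H+1)}$ gives error $O(\ell^2\nu^{1/(2H+1)})$, provided this quantity is small. Section 7 shows that no estimator improves on the order $\nu^{1/(2H+1)}$.

We have not optimised the dependence on $M$, or the logarithmic factors in Theorems 5 and 6.

## 3. The influence of past games

We use $0<\sigma'\le1/4$ and $|\sigma''|,|\sigma'''|\le1$ throughout.

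Feed the same game to two rating vectors, as in [1, 5, 11]. Their difference is multiplied by $J=I-\eta a\,b_eb_e^\top$, where $a\in(0,1/4]$ is a secant slope of $\sigma$. This matrix is doubly stochastic, so **neither the $\ell_2$ distance nor the $\ell_\infty$ distance increases**. Moreover,
$$|Jv|^2=|v|^2-2\eta a(1-\eta a)(\nabla_ev)^2\le|v|^2-\eta a(\nabla_ev)^2. \tag{4}$$

Let $X^{(s)}$ be the trajectory in which game $s$ is skipped. The next lemma is deterministic. Leave-one-out comparisons are familiar from algorithmic stability [8], and combining them with an energy estimate is in the spirit of [7].

**Lemma 7 (total influence).** Fix $X_0$ and any $T$ games such that $|\nabla_tX_{t-1}|\le K$ for all $t\le T$. Put $\kappa=\sigma'(K+1)$ and suppose $\eta\le\kappa/4$. Then for every $f\in\mathbb R^n$,
$$\sum_{s\le T}\big(f\cdot(X_T-X_T^{(s)})\big)^2\le\frac{4\eta}\kappa|f|^2. \tag{5}$$
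More precisely, define
$$J_t=I-\eta\sigma'(\nabla_tX_{t-1})b_tb_t^\top,\qquad v_T=f,\qquad v_{t-1}=J_tv_t,\qquad \zeta_s=S_s-\sigma(\nabla_sX_{s-1}).$$
Then
$$f\cdot(X_T-X_T^{(s)})=\eta\zeta_s\nabla_sv_s+\epsilon_s,\qquad \sum_s\epsilon_s^2\le\frac{16\eta^3}{\kappa^3}|f|^2. \tag{6}$$

*Proof.* We use induction on $T$, the case $T=0$ being trivial. Put $w_t^s=X_t-X_t^{(s)}$, and $k_{st}=(\nabla_tw_{t-1}^s)^2$ for $s<t\le T$.

Since $w_s^s=\eta\zeta_sb_s$, we have $\|w_t^s\|_\infty\le\eta$ for all $t$. So every secant slope that occurs is at least $\kappa$. Telescoping (4) forwards for $w^s$ and backwards for $v$ gives
$$\sum_tk_{st}\le\frac{2\eta}\kappa,\qquad \sum_t(\nabla_tv_t)^2\le\frac{|f|^2}{\eta\kappa}. \tag{7}$$
The induction hypothesis, applied at time $t-1$ to the vector $b_t$, gives
$$\sum_sk_{st}\le\frac{8\eta}\kappa. \tag{8}$$

By Taylor's theorem, $w_t^s=J_tw_{t-1}^s+\eta r_{st}b_t$ for $t>s$, with $|r_{st}|\le k_{st}$. Hence
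$$v_t\cdot w_t^s=v_{t-1}\cdot w_{t-1}^s+\eta r_{st}\nabla_tv_t.$$
Summing over $t$ gives the identity in (6), with $\epsilon_s=\eta\sum_{t>s}r_{st}\nabla_tv_t$. By Cauchy–Schwarz, (7) and (8),
$$\sum_s\epsilon_s^2\le\eta^2\sum_s\Big(\sum_tk_{st}\Big)\Big(\sum_tk_{st}(\nabla_tv_t)^2\Big)\le\eta^2\cdot\frac{2\eta}\kappa\cdot\frac{8\eta}\kappa\cdot\frac{|f|^2}{\eta\kappa}.$$
This proves (6). The last expression is at most $\eta|f|^2/\kappa$, because $\eta\le\kappa/4$. By (7), so is $\sum_s(\eta\zeta_s\nabla_sv_s)^2$. The triangle inequality gives (5). ∎

Let $U$ be a function of $N$ independent variables, and let $U^{(s)}$ be any function that does not depend on the $s$-th variable. We use the Efron–Stein inequality and the modified log-Sobolev inequality [3, Theorems 3.1 and 6.6]:
$$\operatorname{Var}U\le\sum_s\mathbb E(U-U^{(s)})^2,\qquad \operatorname{Ent}(e^{\theta U})\le\sum_s\mathbb E\big[e^{\theta U}\phi\big(\theta(U^{(s)}-U)\big)\big],$$
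where $\phi(x)=e^x-x-1$.

**Lemma 8.** Suppose $U,U^{(s)}\in[0,1]$. Suppose that, outside an event of probability $p$, we have $\max_s|U-U^{(s)}|\le h$ and $\sum_s(U-U^{(s)})^2\le V$. Then
$$\log\mathbb Ee^{\theta(U-\mathbb EU)}\le\theta^2\big(V+Npe^{2\theta}\big)\qquad\text{for }0\le\theta\le1/h.$$

*Proof.* Use $\phi(x)\le x^2e^{|x|}$ on the exceptional event, and $\phi(x)\le x^2$ for $|x|\le1$ outside it. Since $\mathbb Ee^{\theta U}\ge1$,
$$\frac d{d\theta}\Big(\frac1\theta\log\mathbb Ee^{\theta U}\Big)=\frac{\operatorname{Ent}(e^{\theta U})}{\theta^2\,\mathbb Ee^{\theta U}}\le V+Npe^{2\theta}.$$
Integrate from $0$. ∎

### Proof of Theorem 1

Lemma 7 requires bounded rating gaps, and the hypothesis bounds only their means. We handle this with a smooth cutoff.

Let $Z_r=X_r-\mathbb EX_r$. For $1\le t\le T$ and a unit vector $f$, define
$$W=\eta\log\sum_{0\le r<t}\sum_i\sum_\pm e^{\pm Z_r(i)/\eta},\qquad U=\min\{1,(3-W)_+\}\cdot\min\{1,|f\cdot Z_t|\}.$$
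Define $W^{(s)}$ and $U^{(s)}$ in the same way from $X_r^{(s)}-\mathbb EX_r$. Since $\eta\log(2nT)\le1$,
$$\max_{r<t}\|Z_r\|_\infty\le W\le\max_{r<t}\|Z_r\|_\infty+1.$$

We can write $W^{(s)}-W=\eta\log\sum_kg_ke^{D_k^s/\eta}$. Here $k$ ranges over the triples $(r,i,\pm)$, the $g_k$ are probability weights that do not depend on $s$, and $D_k^s=\pm(X_r^{(s)}-X_r)(i)\in[-\eta,\eta]$. It follows that $|W-W^{(s)}|\le\eta$. Jensen's inequality, $\log y\le y-1$, and $e^x-1\le2|x|$ for $|x|\le1$ also give
$$(W-W^{(s)})^2\le4\sum_kg_k(D_k^s)^2.$$

If $W>4$, then $U$ and all the $U^{(s)}$ vanish. If $W\le4$, Lemma 7 applies up to time $t$, with $K+8$ in place of $K$. So almost surely
$$\max_s|U-U^{(s)}|\le3\eta,\qquad \sum_s(U-U^{(s)})^2\le C\eta.$$
Lemma 8 with $p=0$ gives a constant $c_1=c_1(K)>0$ such that
$$\mathbb P(U\ge\mathbb EU+u)\le e^{-c_1u^2/\eta}\qquad(0\le u\le1). \tag{9}$$

Let $B_t=\{\max_{r<t}\|Z_r\|_\infty>1\}$. Outside $B_t$ we have $U=\min\{1,|f\cdot Z_t|\}$. We show by induction that
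$$\mathbb P(B_t)\le nt\,e^{-c_1/(4\eta)}.$$
The event $B_1$ is empty. Assume the bound at time $t$. If $c$ is small, it implies $T\,\mathbb P(B_t)\le e^{-c_1/(8\eta)}$. Efron–Stein and Lemma 7 then give
$$\operatorname{Var}(f\cdot X_t)\le C\eta+2\eta^2T\,\mathbb P(B_t)\le C\eta.$$
Hence $\mathbb EU\le C\sqrt\eta\le1/2$. Applying (9) with $f=\mathbf e_i$ and $u=1/2$ gives $\mathbb P(B_{t+1}\setminus B_t)\le ne^{-c_1/(4\eta)}$. This completes the induction and proves the variance bound.

Finally, $\mathbb P(|f\cdot Z_t|\ge u)\le\mathbb P(B_t)+\mathbb P(U\ge u)$. For $u\ge2\mathbb EU$, the tail bound follows from (9). For smaller $u$, it holds trivially when $C$ is large. ∎

## 4. Proof of Proposition 2

Clearly $\Gamma\le\Lambda$. The centred graph distance from any vertex is a voltage, with $\theta_e=\nabla_eh$, so $\operatorname{diam}E\le\Lambda$. On a tree the vectors $b_e$ are linearly independent, so (3) says exactly that $\nabla_eh=\theta_e$. This gives the claims for trees.

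For the upper bound we use a standard exponential test function. Take a voltage and shift it so that $0$ is a median for the weights $d_i$, whose sum is $2$. Put
$$k=\sqrt{\alpha\gamma/32},\qquad \psi=(e^{kh}-1)_+,\qquad \varphi=\tfrac k2(e^{2kh}-1)_+,\qquad Q=\sum_id_i\psi(i)^2.$$
As functions of $h$, these satisfy $\varphi'=(\psi')^2$. Cauchy–Schwarz therefore gives $(\nabla_e\psi)^2\le\nabla_eh\,\nabla_e\varphi$.

Pairing (3) with $\varphi$ gives
$$\sum_eq_ea_e\nabla_eh\,\nabla_e\varphi\le\sum_eq_ea_e|\nabla_e\varphi|.$$
The terms on the right with $|\nabla_eh|\ge2$ total at most half of the left side. For every other edge, $|\nabla_e\varphi|\le2k^2\sum_{i\in e}(1+\psi(i))^2$. Hence
$$\alpha\sum_eq_e(\nabla_e\psi)^2\le8k^2(2+Q).$$

The support of $\psi$ has weight at most $1$, so the left side is at least $\alpha\gamma Q/2$. It follows that $Q\le2$. Since $d_i\ge\lambda/2$, we get $\max h\le k^{-1}\log(1+2/\sqrt\lambda)$. The same argument applies to $-h$. ∎

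## 5. The stationary law

### Two preliminary estimates

If $|z|\le K$, then $u\,(\sigma(z+u)-\sigma(z))\ge\sigma'(K+1)\,u^2/(1+|u|)$ for all real $u$. So, for $\|\nabla x\|_\infty\le K$ and zero-sum $w$,
$$\sum_eq_e\nabla_ew\,\big(\sigma(\nabla_e(x+w))-\sigma(\nabla_ex)\big)\ge\frac{c_K\lambda|w|^2}{1+\|w\|_\infty}. \tag{10}$$

**Lemma 9.** Let $X$ and $X'$ use the same games and start from zero-sum points with $\|X_0-X_0'\|_\infty\le D$. Then
$$\mathbb E\Big[|X_t-X_t'|^2;\ \max_{r<t}\|\nabla X_r\|_\infty\le K\Big]\le|X_0-X_0'|^2\,e^{-c_K\eta\lambda t/(1+D)}.$$

*Proof.* The $\ell_\infty$ distance stays at most $D$. By (4) and (10), each step from a state with $\|\nabla X_r\|_\infty\le K$ multiplies the expected squared distance by at most $1-c_K\eta\lambda/(1+D)$. ∎

The next proof uses the Lyapunov function of [5], with the constants tracked.

**Lemma 10.** Suppose $\|\nabla\rho\|_\infty\le2M$. A stationary law on the zero-sum vectors exists, and every such law satisfies
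$$\mathbb P\big(|X-\rho|>C/\lambda+u\big)\le C\lambda^{-2}e^{-(1+c\lambda u)/\eta}\qquad(u\ge0).$$

*Proof.* Let $Y=X-\rho$ start at $y$. By (10),
$$\mathbb E|Y_1|^2-|y|^2\le-\frac{c\eta\lambda|y|^2}{1+|y|}+2\eta^2.$$
So $\mathbb E|Y_1|-|y|\le-c\eta\lambda$ when $|y|\ge D_0:=C/\lambda$. Each step has length at most $2\eta$.

Take $\theta=c'\lambda/\eta$ with $c'$ small. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
$$\mathbb Ee^{\theta|Y_1|}\le(1-c\lambda^2)e^{\theta|y|}+e^{\theta(D_0+1)}.$$
The chain is Feller, so this gives existence. Iteration and truncation give $\mathbb Ee^{\theta|Y|}\le C\lambda^{-2}e^{\theta(D_0+1)}$ under any stationary law. Markov's inequality finishes the proof. ∎

Our arguments apply to every stationary law and do not use uniqueness.

Call a quantity *negligible* if it is $O(e^{-c/\eta})$. Since $\eta\ell\le\delta^2$, a negligible quantity stays negligible when multiplied by a fixed power of $e^\ell$, provided $\delta$ is small enough. We use this finitely many times and choose the upper bound on $\delta$ last. In this section, set
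$$T=\lceil(\eta\lambda)^{-2}\rceil\le e^{2\ell}.$$

### Proof of Theorem 3(a)

Call a zero-sum $x$ a *good start* for $\rho$ if the chain started at $x$ satisfies $\|\nabla(\mathbb E_xX_t-\rho)\|_\infty\le1$ for all $0\le t\le T$. The case $t=0$ forces $|x-\rho|^2\le1/\lambda$.

**Step 1: a good start implies (a).** Run $X'$ from a good start $x$, and run a stationary chain $X$ with the same games.

By Theorem 1, $\max_{t\le T}\|\nabla X_t'\|_\infty\le2M+3$ except with negligible probability. By Lemma 10, $|X_0-x|\le C/\lambda$ except with negligible probability, and each fixed moment of $|X_0-x|$ is $e^{O(\ell)}$. Apply Lemma 9 with $D=C/\lambda$ and the roles of $X,X'$ exchanged. On the exceptional events use $|X_T-X_T'|\le|X_0-x|$ and Cauchy–Schwarz. This shows that
$$\mathbb E|X_T-X_T'|^2\ \text{ is negligible}. \tag{11}$$

By (11) and Markov's inequality, the tail bound of Theorem 1 passes from $X_T'$ to $X_T$ for $\sqrt\eta\le u\le1$. For $u<\sqrt\eta$ it is trivial. By Lemma 10 and Cauchy–Schwarz, deviations larger than $1$ contribute negligibly to fixed moments. Hence
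$$\mathbb E|\nabla_e(X-\mathbb EX)|^k\le C\eta^{k/2}\qquad(k=2,3). \tag{12}$$
Also $\|\nabla\mu\|_\infty\le2$, by (11).

Stationarity of the mean gives
$$\sum_eq_e\big(\mathbb E\sigma(\nabla_eX)-p_e\big)b_e=0. \tag{13}$$
By Taylor's theorem and (12),
$$\mathbb E\sigma(\nabla_eX)-p_e=a_e\nabla_e\mu+O(\eta),$$
where $a_e\in[\alpha,1/4]$ is the secant slope of $\sigma$ between $\nabla_e\rho$ and $\nabla_e(\rho+\mu)$. So $\mu/(C\eta)$ is a voltage, which proves the two bounds on $\mu$.

A union bound over edges and times, with large deviations handled as in (12), also gives
$$\mathbb E\max_{t\le T}\|\nabla(X_t-\rho)\|_\infty^2\le C\delta^2. \tag{14}$$

**Step 2: a good start exists.** Let $I$ be the set of $s\in[0,1]$ for which the skill vector $s\rho$ has a good start. The parameters $\lambda,\Gamma,\delta,T$ do not depend on $s$.

- *$I$ contains $0$.* With zero skills and $X_0=0$, reversing all outcomes negates the trajectory and preserves its law. So all means vanish.
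- *$I$ is closed.* Good starts lie in a bounded set, and finite-time means are jointly continuous in $(s,x)$.
- *$I$ is open in $[0,1]$.* If $s\in I$, then (14) holds for $s\rho$, and its right side is at most $1/4$. Conditioning on $X_0$ gives a point $x$ with $\|\nabla(\mathbb E_xX_t-s\rho)\|_\infty\le1/2$ for all $t\le T$. By continuity, $x$ is a good start for all nearby values of $s$.

Hence $1\in I$. ∎

### Proof of Theorem 3(b)

Let $X_t$ be stationary and $Y_t=X_t-\rho$. Write $a_t^*=a_{e_t}^*$ and $J_t^*=I-\eta a_t^*b_tb_t^\top$. Define the linearised chain
$$G_0=0,\qquad G_t=J_t^*G_{t-1}+\eta\xi_tb_t.$$
Fix a unit vector $f$, and put $v_T^*=f$ and $v_{t-1}^*=J_t^*v_t^*$.

**The linearised chain.** We have
$$f\cdot G_T=\eta\sum_t\xi_t\nabla_tv_t^*,\qquad \sum_t(\nabla_tv_t^*)^2\le\frac1{\eta\alpha}. \tag{15}$$
Given the pairs $e_1,\dots,e_T$, the summands of $f\cdot G_T$ are independent, centred and $O(\eta)$. Their total variance is $\eta^2\sum_ta_t^*(\nabla_tv_t^*)^2$, because $\operatorname{Var}(\xi_t\mid e_t)=a_t^*$. The same coefficients $a_t^*$ appear in the equality in (4). Telescoping that equality gives
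$$\operatorname{Var}(f\cdot G_T\mid\text{pairs})=\tfrac\eta2\,(1+O(\eta))\,(1-|v_0^*|^2). \tag{16}$$

If $f$ sums to zero, then so does $v_t^*$, which is independent of $e_t$. So $\mathbb E|v_0^*|^2\le(1-\eta\alpha\lambda)^T$, which is negligible.

By the Wasserstein Berry–Esseen theorem, a sum of independent centred variables bounded by $h$ is within distance $Ch$ of the Gaussian of the same variance. So both assertions of (b) hold for $f\cdot G_T$, with error $O(\sqrt\eta)=O(\delta)$.

**The remainder.** Let $\mathcal R=f\cdot(Y_T-\mu-G_T)$, which has mean zero. It suffices to prove
$$\mathbb E\mathcal R^2\le C\eta\delta^2. \tag{17}$$
Regard $\mathcal R$ as a function of $X_0$ and the $T$ games. For $s\ge1$, define $\mathcal R^{(s)}$ by skipping game $s$ in both chains. Define $\mathcal R^{(0)}$ by replacing $X_0$ with a good start. By (11), $\mathbb E(\mathcal R-\mathcal R^{(0)})^2$ is negligible.

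Put
$$\Delta=\eta+\max_{t\le T}\big(\|\nabla Y_t\|_\infty+\|\nabla G_t\|_\infty\big).$$
Use (a) and (14) for $Y$. For $G$, use Hoeffding's inequality and the analogue of (15) at each time. This gives
$$\mathbb E\Delta^2\le C\delta^2,\qquad \mathbb P(\Delta>u)\le Ce^{-cu^2/\eta}\quad(C\delta\le u\le1). \tag{18}$$

Suppose $\Delta\le1$, so that Lemma 7 applies with $K=2M+1$. Skipping game $s$ decreases $f\cdot G_T$ by exactly $\eta\zeta_s^*\nabla_sv_s^*$, where $\zeta_s^*=\xi_s-a_s^*\nabla_sG_{s-1}$. We have $|\zeta_s-\zeta_s^*|\le\Delta$.

The difference $z_t=v_t-v_t^*$ satisfies $z_T=0$ and
$$z_{t-1}=J_tz_t-\eta\big(\sigma'(\nabla_tX_{t-1})-a_t^*\big)(\nabla_tv_t^*)\,b_t.$$
The difference of slopes is at most $\Delta$ in absolute value, and $|\nabla_tJ_tz_t|\le|\nabla_tz_t|$. So (4) and Young's inequality give
$$|z_{t-1}|^2\le|z_t|^2-\tfrac12\eta\alpha(\nabla_tz_t)^2+C\eta\Delta^2(\nabla_tv_t^*)^2.$$
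Summing and using (15), we get $\sum_t(\nabla_tz_t)^2\le C\Delta^2/\eta$.

By (6),
$$\mathcal R-\mathcal R^{(s)}=\eta\zeta_s\nabla_sz_s+\eta(\zeta_s-\zeta_s^*)\nabla_sv_s^*+\epsilon_s.$$
Therefore, on $\{\Delta\le1\}$,
$$\sum_{s\ge1}(\mathcal R-\mathcal R^{(s)})^2\le C\eta\Delta^2,\qquad \max_{s\ge1}|\mathcal R-\mathcal R^{(s)}|\le C\eta. \tag{19}$$
The event $\{\Delta>1\}$ has negligible probability. On it the sum is at most $CT^3$, since $|G_t|\le2\eta T$. Efron–Stein and (18) now give (17). ∎

### Proof of Theorem 3(c)

We first show that the remainder is uniformly small. Fix $u\in(0,1)$, take $f=\mathbf e_i$, and let $U=\min\{1,|\mathcal R|\}$. By (11), (18) and (19), once $\delta$ is small enough Lemma 8 applies with
$$h=C\eta,\qquad V=C\eta u^2,\qquad p\le Ce^{-cu^2/\eta}.$$
Choose $\theta=u^{-1}\sqrt{\log n/\eta}$. Both $\theta$ and $\log T$ are $o(1/\eta)$. So eventually $\theta\le1/h$ and $(T+1)pe^{2\theta}\le V$. Chernoff's bound and (17) give
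$$\mathbb P\big(|\mathcal R|>Cu\sqrt{\eta\log n}\big)\le n^{-2}.$$
Since $u$ is arbitrary, it suffices to prove (c) with $G_T$ in place of $X-\mathbb EX$.

Sum the bound on $\mathbb E|v_0^*|^2$ over an orthonormal basis of the zero-sum space. This shows that, with probability tending to one, the pairs are such that $|v_0^*|^2\le\eta$ for every zero-sum unit $f$. Condition on such pairs, and put $g_i=G_T(i)/\sqrt{\eta\log n}$.

For fixed $a,b\in\mathbb R$, the variable $(ag_i+bg_j)\log n$ is a sum of independent centred terms of size $O(\sqrt{\eta\log n})=o(1)$. By (16), uniformly in $i\ne j$,
$$\log\mathbb Ee^{(ag_i+bg_j)\log n}=\Big(\frac{a^2+b^2}4+o(1)\Big)\log n.$$
For fixed $x>0$, the Gärtner–Ellis theorem and Chernoff's bound give
$$\mathbb P(\pm g_i>x)=n^{-x^2+o(1)},\qquad \mathbb P(g_i>x,\ g_j>x)\le n^{-2x^2+o(1)}.$$

A union bound gives $\max_i|g_i|\le1+o(1)$ in probability. For $x<1$, the second moment method gives $\mathbb P(\max_ig_i>x)\ge n^{-o(1)}$.

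By (15), $\max_ig_i$ is a convex $(\alpha\log n)^{-1/2}$-Lipschitz function of the independent outcomes. Talagrand's convex concentration inequality [3, Chapter 7] shows that it differs from its median by more than $u$ with probability at most $4n^{-cu^2}$. Its median is therefore at least $1-o(1)$, and (c) follows. ∎

### Proof of Theorem 3(d)

By (b), $\operatorname{Var}(\nabla_eX)=\eta(1+O(\delta))$. Also $\sigma''(\nabla_e\rho)=-2a_e^*(p_e-\frac12)$ and $\nabla_e\mu=O(\delta)$. A second-order Taylor expansion and (12) give
$$\mathbb E\sigma(\nabla_eX)-p_e=a_e\nabla_e\mu-\eta a_e^*\big(p_e-\tfrac12\big)+O(\eta\delta),$$
where $a_e=a_e^*+O(\delta)$ is the secant slope from Step 1. Substitute this into (13) and use the definition of $\beta$:
$$\sum_eq_ea_e\Big(\nabla_e(\mu-\eta\beta)+O\big(\eta\delta(1+|\nabla_e\beta|)\big)\Big)b_e=0.$$
So $\mu-\eta\beta$ is $C\eta\delta(1+\|\nabla\beta\|_\infty)$ times a voltage. ∎

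## 6. The maximum rating and efficiency

### Proof of Theorem 4

**(a)** Theorem 3 applies because $\Gamma\le\Lambda$. Its part (a) and a union bound give the equilibrium assertion.

Couple $X$ with a stationary chain $\tilde X$ using the same games. Except with negligible probability, $\|\tilde X_t-\rho\|_\infty\le1/2$ for all $t\le e^{c/\eta}$. On that event,
$$\|X_t\|_\infty\le\|\tilde X_t\|_\infty+\|X_0-\tilde X_0\|_\infty\le2M+1.$$
Now apply Lemma 9 to $(\tilde X,X)$ with $K=2M+1$ and $D=M+\frac12$. Markov's inequality and monotonicity of the distance give, with probability at least $1-n^{-20}$,
$$|X_t-\tilde X_t|\le\eta\quad\text{for all }t\ge t_0. \tag{20}$$
This transfers the equilibrium bound to $X_t$.

**(b)** We build a ratchet. Let $k(i)$ be the graph distance from an endpoint of a diameter. Let $\rho(i)$ be $k(i)\bmod3$, centred to sum to zero. Moving outwards, the skill increments are $1,1,-2,1,1,-2,\dots$

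Define $F$ on the nonnegative integers by $F(0)=0$ and the periodic increments
$$\sigma(1)-\tfrac12,\qquad \sigma(1)-\tfrac12,\qquad \sigma(-2)-\tfrac12.$$
Over one period the skill increments sum to $0$, but the increments of $F$ sum to $\tau>0$. In fact $0\le F(k)-\tau k/3\le1$ for all $k$.

On every edge we have $p_e-\frac12=\nabla_e(F\circ k)$. So $\beta$ is the centred version of $F\circ k$. In particular,
$$\|\nabla\beta\|_\infty\le\tfrac12,\qquad \|\beta\|_\infty\ge\tfrac\tau6\operatorname{diam}E.$$
Theorem 3(d) gives the first claim.

On the path, $\lambda\asymp n^{-3}$, $\Gamma=1$ and $\Lambda=n-1$. So $\delta\to0$ in the stated range of $\eta$. We have $\max\beta=\tau n/6+O(1)$. Theorem 3 gives $\|\mu-\eta\beta\|_\infty=o(\eta n)$, and $\|X-\mathbb EX\|_\infty\to0$ in probability. This proves the limit in equilibrium.

For the chain started at $0$, couple it with the stationary chain. With probability tending to one, the latter has bounded edge differences for $n^5$ steps, and the initial $\ell_\infty$ distance is $D=O(\eta n)$. At $t=n^5$, Lemma 9 gives the contraction factor $e^{-cn}$. The distance does not increase afterwards.

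**(c)** Some player has $d_i\ge2/n$. With probability $1-o(1)$, this player takes part in at least $n$ of the first $n^2$ games. Given the pairs, the player wins these games independently, each with probability at least $\sigma(-2M)$.

Choose $k=\lfloor c\log n\rfloor$ so that $\sigma(-2M)^k\ge n^{-1/2}$. With probability $1-o(1)$, one of $\lfloor n/k\rfloor$ disjoint blocks of the player's games consists of $k$ consecutive wins. If all ratings stay in $[-K,K]$, each win earns at least $\eta\sigma(-2K)$. Hence $k\eta\sigma(-2K)\le2K$. ∎

### Proof of Theorem 5

By (20), we may replace $X$ by a stationary chain at a cost of $2\eta\le C\Lambda\delta^2$. Write $Y=X-\rho$, $v=v_{ij}$ and $R=R_{ij}$. We have
$$|v|^2\le\frac R{\alpha\lambda},\qquad R\le\frac2{\alpha\lambda},\qquad \|\nabla v\|_\infty\le R,\qquad \sum_eq_ea_e^*|\nabla_ev|\le\Lambda. \tag{21}$$
The first two bounds follow from the spectral gap, and the third from the maximum principle. For the fourth, the vector $h=L^+\sum_eq_ea_e^*\operatorname{sgn}(\nabla_ev)\,b_e$ is a voltage, and $h(i)-h(j)=v^\top Lh$ equals the sum in question.

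Let $g_e(y)=\sigma(\nabla_e(\rho+y))-p_e$. As in Polyak–Juditsky averaging [13], we sum (1) over $t_0<s\le t_0+t$:
$$\frac{v\cdot(Y_{t_0+t}-Y_{t_0})}{\eta t}=N_{ij}-\frac1t\sum_sg_{e_s}(Y_{s-1})\nabla_sv. \tag{22}$$
Each probabilistic estimate below holds with probability at least $1-n^{-20}$.

*The left side.* By Theorem 3(a) and (21), its absolute value is at most
$$\frac{C|v|\sqrt{\eta\ell}}{\eta t}\le C\sqrt{\frac{R\ell}t}\,\frac1{\sqrt{\eta\lambda t}}.$$

*The conditional means.* By Theorem 3(a), $\|\nabla Y_s\|_\infty\le C\delta$ throughout the time window. Whenever this bound holds at time $s-1$, the $s$-th summand in (22) has conditional mean
$$\sum_eq_e\,g_e(Y_{s-1})\nabla_ev=v^\top LY_{s-1}+O(\Lambda\delta^2)=Y_{s-1}(i)-Y_{s-1}(j)+O(\Lambda\delta^2).$$

*The martingale part.* Subtract these conditional means, and stop when the bound on $\|\nabla Y_s\|_\infty$ first fails. The resulting martingale has increments $O(\delta R)$ and conditional variances $O(\delta^2R)$. By Bernstein's inequality for martingales, it contributes at most
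$$C\delta\big(\sqrt{R\ell/t}+R\ell/t\big)$$
to (22). Here $R\ell/t\le C$, because $t\ge t_0$.

Combine these estimates and take a union bound over the pairs $i,j$. ∎

## 7. Tracking

### Proof of Theorem 6

Let $m_r=\mathbb EX_r$ and $\kappa=\sigma'(4M+2)$. We prove by induction on $t\le e^{c/\eta}$ that $\|m_t-\rho_t\|_\infty\le M+1$, with the better bound $C\varepsilon$ when $t\ge t_0$. The case $t=0$ is clear.

Assume the bound before time $t$. Theorem 1 applies up to time $t$ with $K=4M+2$. So, for $r<t$,
$$\mathbb E\sigma(\nabla_eX_r)-\sigma(\nabla_e\rho_r)=a_{r,e}\nabla_e(m_r-\rho_r)+O(\eta),\qquad a_{r,e}\in[\kappa,\tfrac14].$$
Put $s=\max(0,t-t_0)$ and $y_r=m_r-\rho_t$. For $s\le r<t$,
$$y_{r+1}=P_ry_r+\eta\sum_eq_{r,e}\,O(\eta+\omega)\,b_e,\qquad P_r=I-\eta\sum_eq_{r,e}a_{r,e}b_eb_e^\top.$$
Fix a player $k$. Define probability vectors by $v_t=\mathbf e_k$ and $v_r=P_rv_{r+1}$. Then
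$$|y_t(k)|\le|v_s\cdot y_s|+C(\eta+\omega)\,\eta\sum_{r=s}^{t-1}\sum_eq_{r,e}|\nabla_ev_{r+1}|. \tag{23}$$

We bound the double sum by an entropy argument in the style of Nash. The matrix $P_r$ is a convex combination of $I$ and the pair-averaging matrices $I-\frac12b_eb_e^\top$, the latter with weights $2\eta q_{r,e}a_{r,e}$. By Pinsker's inequality, averaging the coordinates $e=\{i,j\}$ of a probability vector $v$ raises its Shannon entropy by at least
$$\frac{(\nabla_ev)^2}{2(v(i)+v(j))},$$
where $0/0=0$. Entropy is concave and lies in $[0,\log n]$. Therefore
$$\eta\kappa\sum_{r=s}^{t-1}\sum_{e=\{i,j\}}q_{r,e}\frac{(\nabla_ev_{r+1})^2}{v_{r+1}(i)+v_{r+1}(j)}\le\log n.$$
Also $\sum_{e=\{i,j\}}q_{r,e}(v_{r+1}(i)+v_{r+1}(j))\le d$ for each $r$. By Cauchy–Schwarz,
$$\eta\sum_{r=s}^{t-1}\sum_eq_{r,e}|\nabla_ev_{r+1}|\le C\sqrt{\eta\,d\,t_0\log n}\le C\ell\sqrt{d/\lambda}.$$
So the last term of (23) is at most $C\varepsilon$.

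If $t<t_0$, then $s=0$ and $|v_0\cdot y_0|\le M$. If $t\ge t_0$, we use that $y_s$ sums to zero and that each $P_r$ contracts zero-sum vectors by the factor $1-\eta\kappa\lambda$. This gives
$$|v_s\cdot y_s|\le(3M+1)\sqrt n\,e^{-\eta\kappa\lambda t_0}\le\eta.$$
Since $C\varepsilon\le1$, the induction closes. Finally, Theorem 1 gives $\|X_t-m_t\|_\infty\le C\sqrt{\eta\ell}$ whp. ∎

### The lower bound

Fix $q$ and $\nu\le1$. Put $m=\nu^{-2/(2H+1)}$ and let $t\ge nm$. Choose a player $i$ with $d_i\le2/n$. Compare the skills $\rho_r\equiv0$ with
$$\rho_r=g_r\big(\mathbf e_i-\tfrac1n\mathbf 1\big),\qquad g_r=\nu\big((r-t+nm)_+/n\big)^H\qquad(r\le t).$$
Both sequences satisfy the Hölder condition stated after Theorem 6, and $g_t=\nu^{1/(2H+1)}$.

Game $r+1$ contributes at most $d_i\log\cosh(g_r/2)\le d_ig_r^2/8$ to the Kullback–Leibler divergence between the two models. The total is at most $mg_t^2/4=1/4$, so their total variation distance is below $1/2$. The two skill vectors at time $t$ are at least $g_t/2$ apart in $\ell_\infty$.

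By Le Cam's two-point argument, every estimator of $\rho_t$ from the first $t$ games has $\ell_\infty$ error at least $\nu^{1/(2H+1)}/4$ with probability at least $1/4$ in one of the two models. ∎
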